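\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\loc}{\textup{loc}}
\newcommand{\id}{\textup{id}}
\newcommand{\expap}{\exp_{\textup{ap}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
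\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title{Orbits of Lipschitz vector fields and sharp regularity\\
results for $s$-involutive families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari and Morbidelli proved that the orbits of a horizontally regular, $s$-involutive family of $C^1$ vector fields are $C^1$ immersed submanifolds. We show that they are of class $C^{1,1/s}$, also when the coefficients are only Lipschitz continuous, and that this exponent is optimal. We then remove both horizontal regularity and involutivity. For any finite family of locally Lipschitz vector fields, an orbit with its Franchi--Lanconelli distance is a $C^1$ immersed submanifold if and only if it is locally compact. With Sussmann's topology, every orbit is a topological manifold, with charts which are bi-H\"older of every exponent less than one.
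\end{abstract}

\tableofcontents

\section{Introduction and main results}

The subject of this paper is the regularity of the orbits of a family $\cH=\{X_1,\dots,X_m\}$ of locally Lipschitz vector fields in $\R^n$. We determine the optimal regularity under an involutivity condition of order $s$, and we describe what remains true when commutators are not even defined.

The \emph{orbit} of a point $x$ is the set $\cO$ of all points
\begin{equation}\label{flows}
e_J^tx:=e^{t_1X_{j_1}}\cdots e^{t_NX_{j_N}}x,\qquad N\ge1,\quad J\in\{1,\dots,m\}^N,
\end{equation}
where $t\in\R^N$ is such that the right-hand side exists. It carries two natural topologies. Sussmann's topology $\tau_\cH$ is the finest one for which all maps $t\mapsto e_J^ty$, $y\in\cO$, are continuous. The topology $\tau_d$ comes from the Franchi--Lanconelli distance
\[
d(x,y):=\inf\{|t_1|+\dots+|t_N|:\ y=e_J^tx\text{ for some }N,J,t\}.
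\]

In \cite{MM}, Montanari and Morbidelli introduced a class $\cA_s$ of families of $C^1$ vector fields. It is defined by three requirements. The coefficients have $s-1$ derivatives along the fields, Lipschitz continuous with respect to $d$, so that the nested commutators $X_w$ of length $|w|\le s$ exist. For $|w|=s$, each $\ad_{X_j}X_w$ is a bounded combination of these commutators. Finally, the commutators are continuous along certain almost exponential maps. By \cite[Theorem~1.1]{MM}, each orbit $(\cO,\tau_d)$ of such a family is a $C^1$ immersed submanifold with tangent space
\[
P_y:=\Span\{X_w(y):1\le|w|\le s\}.
\]
Two questions are left open in \cite[Remark~3.15]{MM}. The first is the sharp regularity of these orbits; no example less regular than $C^2$ was available. The second is the structure of orbits when no involutivity is assumed. For Lipschitz fields it is asked again in the introduction of \cite{MMfrob}.

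Our first result answers the first question. It concerns a class $\cL_s\supset\cA_s$, in which the coefficients need only be Lipschitz in the Euclidean sense and the third requirement is dropped; see Definition~\ref{class}.

\begin{theorem}\label{sharp}
If $\cH$ is of class $\cL_s$, then each orbit $(\cO,\tau_d)$ is a $C^{1,1/s}$ immersed submanifold of $\R^n$, and $T_y\cO=P_y$ for all $y\in\cO$. For every $s\ge2$ there is a family of class $\cA_s$ in $\R^3$ with an orbit which is not $C^{1,\alpha}$ for any $\alpha>1/s$.
\end{theorem}

The $C^1$ regularity in fact has nothing to do with commutators. We obtain it from the following necessary and sufficient condition.

\begin{theorem}\label{criterion}
For an orbit $\cO$ of a finite family $\cH$ of locally Lipschitz vector fields, the following are equivalent:
\begin{itemize}
\item[(a)] $(\cO,\tau_d)$ is locally compact;
\item[(b)] $\tau_d=\tau_\cH$;
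\item[(c)] $(\cO,\tau_d)$ is a $C^1$ immersed submanifold of $\R^n$.
\end{itemize}
In this case $y\mapsto T_y\cO$ is locally Lipschitz with respect to $d$.
\end{theorem}

If these conditions fail, the orbit need not be locally a graph, not even of a continuous function; see Example~\ref{twist}. It is nevertheless a manifold. This is our answer to the second question.

\begin{theorem}\label{orbit}
Let $\cO$ be an orbit of a finite family $\cH$ of locally Lipschitz vector fields. Then $(\cO,\tau_\cH)$ is a connected topological manifold. If $p$ is its dimension, each $z\in\cO$ has a $\tau_\cH$-open neighborhood $S$, on which $\tau_\cH$ is the Euclidean topology, such that:
\begin{itemize}
\item[(i)] there is a homeomorphism $F$ of an open subset of $\R^p$ onto $S$ such that $F$ and $F^{-1}$ are H\"older continuous of every exponent $\alpha<1$, for the Euclidean distances;
\item[(ii)] $S$ lies in a Lipschitz image of a ball of $\R^p$, and the $p$-dimensional Hausdorff measure of $S\cap B(y,r)$ is comparable to $r^p$, uniformly for $y\in S$ near $z$ and small $r$.
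\end{itemize}
\end{theorem}

We do not know whether $F$ can be chosen bi-Lipschitz. As a by-product of the proof, subunit paths never leave an orbit (Corollary~\ref{subunit}). This answers a further question from the introduction of \cite{MMfrob}.

Let us compare these statements with the literature. The orbit theorem of Sussmann \cite{Sussmann} and Stefan \cite{Stefan} needs no involutivity, but it uses the differentials of the flows, hence fields of class at least $C^1$. Below $C^1$ there are Frobenius theorems for Lipschitz fields \cite{Simic,Rampazzo,MMfrob} and for log-Lipschitz fields \cite{Yao}, all under first order involutivity. At the opposite extreme, nonsmooth Chow--Rashevskii theorems give conditions for an orbit to be open; see \cite{RS,FGR}, and \cite{Storozhuk} for nonintegrable Lipschitz distributions of codimension one. We are not aware of an earlier manifold theorem for general Lipschitz families. As for Theorem~\ref{sharp}, orbits are $C^2$ when the commutators are themselves $C^1$ and satisfy Hermann's condition; see \cite{MMstep}. The exponent $1/s$ appears in \cite[Remark~3.12]{MM} as the regularity of the almost exponential maps of a $C^2$ family. Example~\ref{grushin} shows that in $\cA_s$ it is a limitation of the orbit itself, whatever the parametrization.

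Our main tool is a substitute for the rank theorem. As in the classical proofs, we start from a map $\Phi$ built from \eqref{flows} and having maximal rank $p$. We then consider the $p$-dimensional current carried by $\Phi$. By maximality, when the flows move this current, it sweeps out no $(p+1)$-dimensional volume. Hence it does not move at all, away from its boundary. Its support is therefore a locally closed, locally invariant piece of the orbit, which we call a \emph{plaque}. This plaque has a tangent plane at one point, and the flows carry that information to all other points. Under (b) they do so with distortion close to $1$, which gives Theorem~\ref{criterion}. In general the distortion is only bounded, and we conclude by a theorem of Reifenberg type for sets approximated by bi-Lipschitz discs, proved in the Appendix.

We close with the sources of the other ideas. Deducing smoothness from homogeneity is in the spirit of \cite{RSS}. Approximate exponentials go back to \cite{NSW}, and their use on orbits to \cite{MM}. Combining them with a topological open mapping argument is familiar from \cite{RS,FGR}. The Appendix follows the scheme of Reifenberg \cite{Reifenberg} and Cheeger--Colding \cite[Appendix~1]{CC}, with Sullivan's deformation theorem \cite{Sullivan,TV} in place of partitions of unity.

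\section{Preliminaries}

\paragraph{Notation.}
We write $X_j=f_j\cdot\nabla$. Open Euclidean balls are denoted by $B(x,r)$, or by $B^p(\xi,r)$ in $\R^p$, with $B^p(r):=B^p(0,r)$. Balls for $d$ are denoted by $B_d(x,r)$, and $\mu_p$ is the $p$-dimensional Hausdorff measure. Two sets are \emph{$\delta$-close in $\Omega$} if every point of either set which lies in $\Omega$ is at distance at most $\delta$ from some point of the other set.

A connected space $(\cO,\tau)$, with $\tau$ finer than the Euclidean topology, is an \emph{immersed submanifold} of class $C^1$ (or $C^{1,\alpha}$) if each point has a $\tau$-open neighborhood which is a graph of that class and on which $\tau$ is the Euclidean topology. Both $\tau_d$ and $\tau_\cH$ are connected and finer than the Euclidean topology.

\paragraph{Admissible maps and regular points.}
The map $(t,y)\mapsto e_J^ty$ is locally Lipschitz on its open domain. Fix an orbit $\cO$. We call \emph{admissible} any map
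\[
\Phi(u)=e_J^{a(u)}y,
\]
where $y\in\cO$ and $a$ is locally Lipschitz on an open subset of some $\R^k$. Thus $\tau_\cH$ is the finest topology making all admissible maps continuous.

Let $p$ be the largest rank of $D\Phi(u)$, over all admissible maps $\Phi$ and all their differentiability points $u$. If this rank is attained at $u$, we say that $x=\Phi(u)$ is a \emph{regular point}. Let $V$ be the image of $D\Phi(u)$. Composing with an affine map, we obtain an admissible map, defined near the origin of $V\simeq\R^p$, such that
\begin{equation}\label{normal}
\Phi(v)=x+v+o(|v|).
\end{equation}
If $p=0$, all the fields vanish on $\cO$, which is a point, and there is nothing to prove. We assume $p\ge1$.

If $\lambda>0$ is a locally Lipschitz function, the flows of $X_j$ and $\lambda X_j$ are obtained from each other by changes of time which are locally Lipschitz in $(t,y)$. So the two families have the same admissible maps, and hence the same orbits, topology $\tau_\cH$ and regular points. The choice $\lambda=(1+\sum_j|f_j|)^{-1}$ makes the fields complete.

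\paragraph{Horizontal regularity and commutators.}
Put $X_j^\sharp\psi(y):=\frac{d}{dt}\psi(e^{tX_j}y)|_{t=0}$. We write $\psi\in C^{k,1}_{\cH,\loc}$ if all derivatives $X_{j_1}^\sharp\cdots X_{j_i}^\sharp\psi$, $0\le i\le k$, exist everywhere and are $d$-Lipschitz on a $d$-ball around each point. By the mean value theorem, this holds for the functions of the class with the same name in \cite[Definition~2.2]{MM}.

For words $w$ in the letters $1,\dots,m$, define inductively $X^\sharp_{jw}:=X_j^\sharp X_w^\sharp-X_w^\sharp X_j^\sharp$. If all $f_j$ belong to $C^{s-1,1}_{\cH,\loc}$, then the identity map belongs to $C^{s,1}_{\cH,\loc}$. The commutators of \cite{MM} are
\[
X_w=f_w\cdot\nabla,\qquad f_w:=X_w^\sharp\,\id,\qquad 1\le|w|\le s.
\]
Each $f_w$ is locally $d$-Lipschitz.

\paragraph{Approximate exponentials.}
For $\tau\ge0$ let $C^j_\tau:=e^{\tau X_j}$ and $C_\tau^{jw}:=(C^w_\tau)^{-1}e^{-\tau X_j}C^w_\tau e^{\tau X_j}$. If $|w|=\ell$, put $\expap(\pm\tau^\ell X_w):=(C^w_\tau)^{\pm1}$. We only need the following standard expansion.

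\begin{lemma}\label{taylor}
If $|w|=\ell$ and $\psi\in C^{\ell,1}_{\cH,\loc}$, then, uniformly for $y$ in a small $d$-ball around any given point,
\[
\psi(\expap(tX_w)y)=\psi(y)+tX_w^\sharp\psi(y)+O(|t|^{1+1/\ell})\quad\text{as }t\to0.
\]
\end{lemma}

\begin{proof}
Taylor's formula in one variable, applied $N$ times, gives
\[
\psi(e^{t_NX_{j_N}}\cdots e^{t_1X_{j_1}}y)=\sum_{|\alpha|\le\ell}\frac{t^\alpha}{\alpha!}(X_{j_1}^\sharp)^{\alpha_1}\cdots(X_{j_N}^\sharp)^{\alpha_N}\psi(y)+O(|t|^{\ell+1}).
\]
The operator on the right is the truncation of the formal product $\exp(t_1X_{j_1}^\sharp)\cdots\exp(t_NX_{j_N}^\sharp)$. Let $c_w$ be the formal product associated with $C_\tau^w$. Since $c_{jw}=\exp(\tau X_j^\sharp)\,c_w\exp(-\tau X_j^\sharp)\,c_w^{-1}$, induction gives $c_w^{\pm1}=1\pm\tau^{|w|}X_w^\sharp$, up to terms of higher degree.
\end{proof}

\paragraph{The integrability class $\cL_s$.}

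\begin{definition}\label{class}
The family $\cH$ is of class $\cL_s$ if each $f_j$ is locally Lipschitz and belongs to $C^{s-1,1}_{\cH,\loc}$, and if for every $j$ and every compact arc $\gamma(t)=e^{tX_j}y$ there is $C_0$ such that, for almost every $t$:
\begin{itemize}
\item[(i)] the restriction of $f_j$ to the affine space $\gamma(t)+P_{\gamma(t)}$ has at $\gamma(t)$ a differential $A(t)\colon P_{\gamma(t)}\to\R^n$;
\item[(ii)] for each word with $|w|=s$ there are numbers $b^u$, with $|b^u|\le C_0$, such that
\begin{equation}\label{invol}
\frac{d}{dt}f_w(\gamma(t))-A(t)f_w(\gamma(t))=\sum_{1\le|u|\le s}b^uf_u(\gamma(t)).
\end{equation}
\end{itemize}
\end{definition}

Condition (i) gives a meaning to the left-hand side of \eqref{invol}, which is $\ad_{X_j}X_w$. It is automatic for $C^1$ fields. Condition (ii) is \cite[(2.4)--(2.5)]{MM}. Hence $\cA_s\subset\cL_s$.

\paragraph{Two topological facts.}
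If $h\colon\ol B{}^p(\xi,r)\to\R^p$ is continuous and $|h-\id|\le\e\le r$, then Brouwer's theorem, applied to $u\mapsto v+u-h(u)$, gives
\begin{equation}\label{brouwer}
h(\ol B{}^p(\xi,r))\supset\ol B{}^p(\xi,r-\e).
\end{equation}
If $h\colon B^p(\xi,r)\to\R^p$ is $K$-bi-Lipschitz, then invariance of domain gives
\begin{equation}\label{domain}
h(B^p(\xi,r))\supset B^p(h(\xi),r/K).
\end{equation}

\section{Plaques and regularity of orbits}

We fix an orbit $\cO$, with maximal rank $p\ge1$. In the first two subsections the fields are only locally Lipschitz.

\subsection{Local structure of general orbits}

In this subsection we may assume that the fields are complete. The maps $e_J^t$ then form a group $\cG$ of locally bi-Lipschitz homeomorphisms of $\R^n$. It acts transitively on $\cO$ by $\tau_\cH$-homeomorphisms.

\begin{definition}
A \emph{plaque} is a $\tau_\cH$-open set $S\subset\cO$ which is relatively closed in some open set $U\subset\R^n$. It is \emph{proper} if $\tau_\cH$ is the Euclidean topology on $S$.
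\end{definition}

Along an admissible path in $U$, the set of times spent in $S$ is open and closed. Therefore
\begin{equation}\label{stay}
\text{an admissible path in $U$ which meets $S$ is contained in $S$.}
\end{equation}
Note also that two proper plaques through a point coincide in a Euclidean neighborhood of that point.

\begin{lemma}\label{current}
Let $\Phi$ be admissible near a closed ball $D\subset\R^p$ centered at $0$, and let $x=\Phi(0)$. Assume that, for some linear $\pi\colon\R^n\to\R^p$, the map $\pi(\Phi-x)\colon D\to\R^p$ vanishes only at the origin and has nonzero degree at the value $0$. Then $\Phi(D)$ contains a plaque through $x$.
\end{lemma}

\begin{proof}
We may take $x=0$. We use the push-forward of currents by Lipschitz maps, which commutes with boundaries and compositions; see \cite[4.1.14]{Federer}. Let $T:=\Phi_\#[D]$, that is, $T(\omega)=\int_D\Phi^*\omega$ for smooth $p$-forms $\omega$. Choose an open ball $U$ centered at $0$ whose closure misses $\Phi(\partial D)$, and put
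\[
S:=U\cap\spt T\subset\Phi(D).
\]
This set is closed in $U$.

Let $\chi$ be a smooth $p$-form on $\R^p$ with integral $1$ and support in a small ball around the origin. Then $T(\pi^*\chi)$ is the degree of $\pi\Phi$, which is not zero. Shrinking the support of $\chi$, we find points $\Phi(u_k)\in\spt T$ with $\pi\Phi(u_k)\to0$. It follows that $u_k\to0$, so $0\in S$.

It remains to prove that $S$ is $\tau_\cH$-open. Let $y=e_J^tz\in S$, with $z\in\cO$, and put $h_v:=e_J^{t+v}(e_J^t)^{-1}$. We must show that $h_vy\in S$ for small $v$. The map
\[
H(\lambda,u):=h_{\lambda v}\Phi(u),\qquad(\lambda,u)\in[0,1]\times D,
\]
is admissible. Its differential has rank at most $p$ almost everywhere, so the $(p+1)$-current $H_\#[[0,1]\times D]$ is zero. Taking its boundary, we see that $(h_v)_\#T-T$ is supported in $H([0,1]\times\partial D)$. For small $v$ this set misses $U$. Since $h_v$ is a locally bi-Lipschitz homeomorphism,
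\[
U\cap h_v(\spt T)=U\cap\spt (h_v)_\#T=S.
\]
For small $v$ the point $h_vy$ belongs to the left-hand side.
\end{proof}

\begin{proposition}\label{plaque}
Let $x$ be a regular point, with $\Phi$ and $V$ as in \eqref{normal}. There are a plaque $S\ni x$ and constants $L\ge1$, $\rho>0$ such that $S_0:=S\cap\ol B(x,\rho)$ is compact and:
\begin{itemize}
\item[(i)] as $r\to0$, the sets $S$ and $x+V$ are $o(r)$-close in $B(x,r)$, and $\mu_p(S\cap B(x,r))$ is comparable to $r^p$;
\item[(ii)] for each $y\in S_0$ there is $g\in\cG$, $L$-bi-Lipschitz on $B(x,1)$, with $gx=y$ and
\[
g(S\cap B(x,r/L))\subset S\cap B(y,r)\subset g(S\cap B(x,Lr))\quad\text{for }r\le\rho;
\]
\item[(iii)] $S\cap B(x,\rho)$ is a proper plaque.
\end{itemize}
Moreover, every point of $\cO$ lies in a proper plaque, and regular points are $\tau_\cH$-dense.
\end{proposition}

\begin{proof}
After a rigid motion, $x=0$ and $V=\R^p\times\{0\}$. Let $\pi$ be the orthogonal projection on $V$. Choose $D$ so small that $|\Phi(u)-u|\le|u|/4$ on $D$. Lemma~\ref{current} gives a plaque $S\subset\Phi(D)$ through $0$, closed in a ball $U$.

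Write $\Phi(u)=g_ux$, where $g_u:=e_J^{a(u)}(e_J^{a(0)})^{-1}$. Take $\rho$ so small that $B^p(4\rho)\subset D$ and $g_u^{\pm1}(B(0,2\rho))\subset U$ for $|u|\le2\rho$. Applying \eqref{stay} to the paths $\lambda\mapsto g_{\lambda u}^{\pm1}z$, we get
\begin{equation}\label{preserve}
g_u^{\pm1}(S\cap B(0,2\rho))\subset S\quad\text{for }|u|\le2\rho.
\end{equation}
In particular $\Phi(u)\in S$ for these $u$. Consequently
\begin{equation}\label{sandwich}
\Phi(B^p(r/2))\subset S\cap B(0,r)\subset\Phi(B^p(2r))\quad\text{for }r\le2\rho.
\end{equation}
The closeness in (i) follows from \eqref{normal} and \eqref{sandwich}. The upper bound on $\mu_p$ holds because $\Phi$ is Lipschitz. The lower bound holds because $\pi\Phi(B^p(r/2))\supset B^p(r/4)$, by \eqref{brouwer}.

Every $y\in S_0$ equals $g_ux$ for some $|u|\le2\rho$. These maps $g_u$ and their inverses are uniformly Lipschitz on bounded sets, so \eqref{preserve} gives (ii).

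By \eqref{sandwich}, the $\tau_\cH$-open sets $S\cap B(0,r)$ form a base of $\tau_\cH$-neighborhoods of $0$. By (ii), the sets $S\cap B(y,r)$ form such a base at each $y\in S_0$. This proves (iii).

Finally, let $z=gx$, with $g\in\cG$, be any point of $\cO$. Then $g(S\cap B(x,\rho))$ is a proper plaque through $z$. For every small $r$ we have $\mu_p(g\Phi(B^p(r)))>0$. By the area formula, the admissible map $g\Phi$ has rank $p$ at points arbitrarily close to the origin. Their images are regular points which converge to $z$ in $\tau_\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
Since $\cG$ is transitive, it suffices to consider a regular point $x$. We use the notation of Proposition~\ref{plaque}. For $y\in S_0$ take $g$ as in part (ii) of the proposition, and let $\psi_y(v):=g(x+v)$ for $v\in V$, $|v|<1$. This map is $L$-bi-Lipschitz and $\psi_y(0)=y$. By parts (i) and (ii), its image and $S$ are $o(r)$-close in $B(y,r)$, uniformly in $y\in S_0$. Theorem~\ref{reifenberg} now gives the chart $F$. By part (iii), its image can be taken $\tau_\cH$-open, with $\tau_\cH$ equal to the Euclidean topology on it. The last assertion of the theorem follows from $S\subset\Phi(D)$ and from parts (i) and (ii).
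\end{proof}

Since plaques are locally closed, Bony's argument \cite{Bony} applies to them.

\begin{corollary}\label{subunit}
A Lipschitz path $\gamma$ such that $\dot\gamma=\sum_ju_jf_j(\gamma)$ almost everywhere, with bounded $u_j$, lies in a single orbit.
\end{corollary}

\begin{proof}
Let $S$ be a plaque through $\gamma(t_0)$ of the orbit of that point, and let $\varrho(t):=\dist(\gamma(t),S)^2$. For $t$ near $t_0$ the distance is attained at some $y\in S$. Since $e^{\sigma X_j}y\in S$ for small $|\sigma|$, the vector $\gamma(t)-y$ is orthogonal to all $f_j(y)$. Hence, for almost every such $t$,
\[
|\varrho'(t)|=2\Bigl|\sum_ju_j(t)\langle\gamma(t)-y,f_j(\gamma(t))-f_j(y)\rangle\Bigr|\le C\varrho(t).
\]
Thus $\varrho=0$ and $\gamma(t)\in S$ near $t_0$. So the orbit of $\gamma(t)$ is locally constant in $t$.
\end{proof}

\subsection{Tangent planes of locally compact orbits}

We return to the original, possibly incomplete, fields. Lemma~\ref{current}, property \eqref{stay} and the statements of Proposition~\ref{plaque} which do not mention $\cG$ remain valid, since they involve only admissible maps. By \eqref{stay}, if $S$ is a proper plaque through $y$, then each set $S\cap B(y,r)$ contains a $d$-ball around $y$. Hence we always have
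\begin{equation}\label{finer}
\tau_\cH\subset\tau_d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Clearly (c) implies (a).

\step{Step 1.} We show that (a) implies (b). By \eqref{finer}, it is enough to prove that each flow $(t,y)\mapsto e^{tX}y$, $X\in\cH$, is continuous for $\tau_d$. Since $d(e^{tX}y,e^{t'X}y)\le|t-t'|$, we may fix $t$, say $t>0$. Let $d(y_k,y)\to0$.

The arc $\Gamma=\{e^{\sigma X}y:0\le\sigma\le t\}$ is $d$-compact. By (a), for some $\e>0$ the set $\Gamma'=\{z:d(z,\Gamma)\le2\e\}$ is $d$-compact too. So $\tau_d$ is the Euclidean topology on $\Gamma'$. Suppose that $e^{\sigma X}y_k\to e^{\sigma X}y$ in $\tau_d$, and let $\sigma\le\sigma'\le\min\{\sigma+\e,t\}$. The points $e^{\sigma'X}y_k$ eventually lie in $\Gamma'$. They converge to $e^{\sigma'X}y$ in $\R^n$, hence in $\tau_d$. Starting from $\sigma=0$, we reach $t$ in finitely many steps.

\step{Step 2.} From now on we assume (b). We first construct the tangent planes. Fix $z_0\in\cO$ and a proper plaque $S\ni z_0$. By \eqref{stay} and Gronwall's inequality, there are a Euclidean ball $B$ centered at $z_0$ and constants $\e_0,C$ with the following property. If $g=e_J^t$ and $\sum_i|t_i|\le\e\le\e_0$, then
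\begin{equation}\label{near}
g(S\cap B)\subset S,\qquad|(gy'-gy)-(y'-y)|\le C\e|y'-y|\quad\text{for }y,y'\in B.
\end{equation}
The constants do not depend on the number of factors of $g$. Let $S'\subset S\cap B$ be a $d$-ball around $z_0$ of radius less than $\e_0/2$. By (b), $S'$ is relatively open in $S$, and $\tau_d$ is the Euclidean topology on it.

At a regular point $x\in S'$, the plane $V=V_x$ of \eqref{normal} is the tangent cone of $S$, by Proposition~\ref{plaque}(i) and the local uniqueness of proper plaques. Let $\Pi_x$ be the orthogonal projection on $V_x$. Let $x'=gx\in S'$ be another regular point, with $g$ as in \eqref{near}. Write a unit vector $v\in V_x$ as $\lim_k(y_k-x)/\lambda_k$, with $y_k\in S$ and $\lambda_k\downarrow0$. A subsequence of $(gy_k-x')/\lambda_k$ converges to some $v'\in V_{x'}$, and $|v-v'|\le C\e$. Exchanging $x$ and $x'$ and letting $\e\downarrow d(x,x')$, we find, with a new constant,
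\begin{equation}\label{gauss}
\|\Pi_x-\Pi_{x'}\|\le Cd(x,x').
\end{equation}
Regular points are dense. Hence $x\mapsto\Pi_x$ extends to a map on $S'$ satisfying \eqref{gauss}, whose values are the orthogonal projections on certain $p$-planes $V_x$.

\step{Step 3.} We claim that, for each $z\in S'$,
\begin{equation}\label{strict}
|(I-\Pi_z)(y'-y)|=o(|y'-y|)\quad\text{as }y,y'\to z\text{ in }S.
\end{equation}
Given a small $\e$, fix a regular $x\in S'$ with $d(x,z)<\e$. If $y$ is close to $z$, then $d(y,x)<\e$, so $gy=x$ for some $g$ as in \eqref{near}. The vector $w:=gy'-x$ differs from $y'-y$ by at most $C\e|y'-y|$. Since $gy'\in S$, we have $|(I-\Pi_x)w|\le\e|w|$ once $|y'-y|$ is below a threshold independent of $g$. Together with \eqref{gauss}, this proves \eqref{strict}.

Next, take $x$ as above, $g$ as in \eqref{near} with $gx=z$, and $\Phi$ as in \eqref{normal}. For small $v\in V_z$ the point $g\Phi(\Pi_xv)$ lies in $S$, and
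\[
|\Pi_z(g\Phi(\Pi_xv)-z)-v|\le C\e|v|.
\]
Choose $\e$ with $C\e\le1/2$. By \eqref{brouwer}, $\Pi_z$ maps every neighborhood of $z$ in $S$ onto a neighborhood of $\Pi_zz$ in $V_z$. By \eqref{strict}, near $z$ the set $S$ is therefore the graph of a Lipschitz function over an open subset of $V_z$. Applying \eqref{strict} at the nearby points $y$, we see that this function is everywhere differentiable and that its graph has tangent planes $V_y$. These are continuous by \eqref{gauss}. This proves (c) and the last assertion.
\end{proof}

\subsection{Sharp regularity of \texorpdfstring{$\cL_s$}{Ls} orbits}

The first part of the next proof is a version, for Lipschitz flows, of the linear ODE argument of \cite[Theorem~3.5]{MM}, which is attributed there to Lobry.

\begin{lemma}\label{rank}
If $\cH$ is of class $\cL_s$, then $\dim P_y=p$ for all $y\in\cO$.
\end{lemma}

\begin{proof}
Let $\gamma(t)=e^{tX_j}y$ be a compact arc. If $|w|<s$, we apply Lemma~\ref{taylor} to $\psi=\id$ and to $\psi=f_j$. Since $f_j$ is locally Lipschitz, we obtain $A(t)f_w(\gamma(t))=X_w^\sharp f_j(\gamma(t))$ whenever $A(t)$ exists. So \eqref{invol} holds for these words too, with right-hand side $f_{jw}(\gamma(t))$.

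Let $G(t)$ be the matrix with columns $f_w(\gamma(t))$, $1\le|w|\le s$. It is Lipschitz in $t$, and
\[
G'=AG+G\Theta\quad\text{almost everywhere},
\]
with $\Theta$ bounded. The matrix $AG$ is measurable, being a limit of difference quotients. Choosing the solution of least norm, we may take $\Theta$ measurable as well.

Given $v=G(0)c_0\in P_y$, solve $c'=-\Theta c$ with $c(0)=c_0$. Then $v(t):=G(t)c(t)$ belongs to $P_{\gamma(t)}$ and satisfies $v'=Av$. By dominated convergence,
\[
\int\bigl|f_j(\gamma(t)+\lambda v(t))-\gamma'(t)-\lambda v'(t)\bigr|\,dt=o(\lambda)\quad\text{as }\lambda\to0.
\]
Gronwall's inequality gives
\begin{equation}\label{variation}
e^{tX_j}(y+\lambda v)=\gamma(t)+\lambda v(t)+o(\lambda).
\end{equation}
Thus $v\mapsto v(t)$ is a well defined linear map $P_y\to P_{\gamma(t)}$. It is injective, because the flow is locally bi-Lipschitz. Reversing time, we see that $\dim P_y$ is constant on $\cO$.

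It remains to prove that $P_x=V$ at a regular point $x$, where $\Phi(v)=e_J^{a(v)}y$ is as in \eqref{normal}. By \eqref{variation} and induction on the length of $J$, for any vector $b$ the path $\lambda\mapsto e_J^{a(0)+\lambda b}y$ has at $\lambda=0$ a derivative which belongs to $P_x$. Given $v\in V$, let $b$ be a limit point of $(a(\lambda v)-a(0))/\lambda$ as $\lambda\to0$. For this $b$ the derivative is $v$. Hence $V\subset P_x$.

Conversely, for small $t$ the point $\expap(tX_w)x=x+tf_w(x)+o(t)$ belongs to the plaque of Proposition~\ref{plaque}. Therefore $f_w(x)\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $z\in\cO$. By Lemma~\ref{rank}, there are commutators $Y_1,\dots,Y_p$, of lengths $\ell_k\le s$, whose values at $z$ form a basis of $P_z$. Let $\pi\colon\R^n\to\R^p$ be a linear map sending this basis to the standard one. Consider the almost exponential maps
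\[
E_y(h):=\expap(h_1Y_1)\cdots\expap(h_pY_p)y.
\]
By Lemma~\ref{taylor} and the $d$-continuity of the $f_w$, there are $\sigma,C>0$ such that
\begin{equation}\label{box}
|\pi(E_y(h)-y)-h|\le\tfrac12|h|,\qquad d(y,E_y(h))\le C|h|^{1/s}
\end{equation}
whenever $d(y,z)\le\sigma$ and $|h|\le\sigma$.

\step{Step 1.} We prove that $\tau_d=\tau_\cH$. Substitute $h_k=u_k|u_k|^{\ell_k-1}$. If $Y_k=X_w$, then $\expap(h_kY_k)=C^w_{u_k^+}(C^w_{u_k^-})^{-1}$, where $u_k^\pm$ are the positive and negative parts of $u_k$. Hence $u\mapsto E_z(h(u))$ is admissible. By the first inequality in \eqref{box}, it satisfies the hypothesis of Lemma~\ref{current}, with degree $1$, on every small ball. By the second inequality, every $d$-ball around $z$ then contains a plaque through $z$. Since $z$ is arbitrary, \eqref{finer} gives $\tau_d=\tau_\cH$.

By Theorem~\ref{criterion}, $(\cO,\tau_d)$ is a $C^1$ immersed submanifold, of dimension $p$. Lemma~\ref{taylor} gives $P_y\subset T_y\cO$, and Lemma~\ref{rank} gives equality.

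\step{Step 2.} We prove the H\"older estimate. Since $\pi$ is injective on $T_z\cO$, it is injective on a neighborhood of $z$ in $\cO$. Let $y,y'$ lie in a much smaller neighborhood. By \eqref{box} and \eqref{brouwer}, there is $h$ with $|h|\le2|\pi(y'-y)|$ and $\pi E_y(h)=\pi y'$. Hence $E_y(h)=y'$. From \eqref{gauss} and \eqref{box} we get
\[
\|\Pi_y-\Pi_{y'}\|\le Cd(y,y')\le C'|y-y'|^{1/s}.
\]
So the function whose graph represents $\cO$ near $z$ is of class $C^{1,1/s}$. The last statement of the theorem is proved in Example~\ref{grushin}.
\end{proof}

\begin{remark}
Almost exponential maps are continuous for $\tau_\cH$, and the $f_w$ are continuous for $\tau_d$. Step~1 therefore shows that the continuity assumption \cite[(2.6)]{MM} follows from the other assumptions defining $\cA_s$.
\end{remark}

\begin{example}\label{grushin}
Let $s\ge2$. In the plane consider $X=\p_x$, $Y=x^{s-1}\p_y$ and the gauge $N=(x^{2s}+y^2)^{1/(2s)}$. Let $u$ be compactly supported and smooth away from the origin, with $u(0)=0$ and
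\[
u=\frac{N^{s+1}}{\log(1/N)}\quad\text{near the origin}.
\]
In $\R^3$ take
\[
X_1=X+(Xu)\p_z,\qquad X_2=Y+(Yu)\p_z.
\]
We check that this family is of class $\cA_s$. The gauge is homogeneous of degree one under $(x,y)\mapsto(\lambda x,\lambda^sy)$. Hence, near the origin,
\[
|x^c\p_x^a\p_y^bu|\le C_{abc}\frac{N^{s+1-k}}{\log(1/N)},\qquad k:=a+sb-c.
\]
All such expressions of weight $k\le s+1$ tend to zero at the origin. The Euclidean first derivatives of $u$, $Xu$ and $Yu$ are combinations of these expressions. So the three functions are $C^1$, with zero gradient at the origin, and $X_1,X_2\in C^1$.

A derivative of $u$ of order $k$ along $X$ and $Y$ has weight $k$. For $k\le s+1$ it exists and is continuous also at the origin: use the mean value theorem for $X$, and the fact that $Y$ vanishes there. These derivatives are bounded, so those of order at most $s$ are $d$-Lipschitz. The other coefficients are polynomials in $x$. Therefore the coefficients have the horizontal regularity required in \cite{MM}. Moreover, all $f_w$ with $|w|\le s$ are continuous on $\R^3$, which gives \cite[(2.6)]{MM}.

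Every commutator of length $s$ is a constant multiple of $W=\p_y+u_y\p_z$. This is a direct computation where $(x,y)\ne0$, and it extends by continuity. Furthermore,
\[
\ad_{X_1}W=(X^\sharp u_y-\p_yXu)\p_z=0,\qquad\ad_{X_2}W=(Y^\sharp u_y-\p_yYu)\p_z=0.
\]
Indeed, where $(x,y)\neq0$ the derivatives commute. Where $(x,y)=0$ all four terms vanish; for the first, note that $u_y(x,0)=0$ for small $x$. So the family is of class $\cA_s$.

The orbit of the origin is the graph $z=u(x,y)$. Since
\[
u(0,y)=\frac{s\,|y|^{1+1/s}}{\log(1/|y|)}\quad\text{for small }y\ne0,
\]
it is not $C^{1,\alpha}$ for any $\alpha>1/s$. In particular it is not $C^2$.
\end{example}

\begin{example}\label{twist}
The vector field $Z(\zeta)=i\zeta\sin\log|\zeta|$, with $Z(0)=0$, is Lipschitz on $\mathbb C$. In $\R\times\mathbb C$, with coordinates $(x,\zeta)$, let $X_1=\p_x+x^+Z$ and $X_2=x^-\p_{\operatorname{Re}\zeta}$. The surface
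\[
e^{(x+1)X_1}e^{yX_2}(-1,0)=\Bigl(x,\ y\exp\bigl(\tfrac i2(x^+)^2\sin\log|y|\bigr)\Bigr),\qquad x,y\in\R,
\]
is invariant under both flows, so it is an orbit $\cO$. It contains the $x$-axis. Let $v=(v_1,v')\ne0$. Since $9/2>\pi$, there are $\lambda_k\downarrow0$ with $(3,\lambda_kv')\in\cO$. This point differs by $\lambda_kv$ from $(3-\lambda_kv_1,0)\in\cO$. Thus no linear projection on a plane is injective on a $\tau_\cH$-neighborhood of $(3,0)$. The charts in Theorem~\ref{orbit} cannot be replaced by graphs.
\end{example}

\begin{remark}
Two questions about Theorem~\ref{orbit} remain open. One is the existence of bi-Lipschitz charts: our construction loses a fixed factor at each of a very sparse, but infinite, sequence of scales. The other is whether a plaque can be locally straightened by a homeomorphism of $\R^n$. Under the conditions of Theorem~\ref{criterion} both answers are positive.
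\end{remark}

\appendix
\section{Appendix}

This appendix contains the parametrization result used for Theorem~\ref{orbit}. It does not involve vector fields. We write $[A]_t$ for the open $t$-neighborhood of a set $A$.

\begin{theorem}\label{reifenberg}
Let $x\in S\subset\R^n$ and let $S_0:=S\cap\ol B(x,\rho)$ be compact. Assume that for each $y\in S_0$ there is an $L$-bi-Lipschitz map $\psi_y\colon B^p(1)\to\R^n$ with $\psi_y(0)=y$, whose image $\Sigma_y$ is $o(r)$-close to $S$ in $B(y,r)$ as $r\to0$, uniformly in $y$. Then there is a homeomorphism $F$ of an open subset of $\R^p$ onto an open neighborhood of $x$ in $S$ such that $F$ and $F^{-1}$ are H\"older continuous of every exponent less than one.
\end{theorem}

The proof relies on the following consequence of Sullivan's deformation theorem \cite{Sullivan}. A detailed proof, with control of the constants, is in Tukia and V\"ais\"al\"a \cite[Section~3]{TV}; see also \cite{Luukkainen} and \cite[Section~6]{Alattar}. It holds in every dimension.

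\begin{theorem}[Sullivan]\label{sullivan}
Let $U\subset\R^p$ be open, let $Q\subset U$ be compact and let $\e>0$. There is $\eta>0$ with the following property. For every $K$ there is $K'$ such that each $K$-bi-Lipschitz map $h\colon U\to\R^p$ with $|h-\id|\le\eta$ agrees on $Q$ with a $K'$-bi-Lipschitz homeomorphism $\wt h$ of $\R^p$ satisfying $|\wt h-\id|\le\e$.
\end{theorem}

Note that $\eta$ does not depend on $K$. If $Q$ is any subset of $B^p(R)$ and $U=[Q]_\kappa$, the constants can be taken to depend on $Q$ and $U$ only through $R$ and $\kappa$. To see this, replace $Q$ by the union $Q_1$ of the closed cubes of diameter $\kappa/3$ of a fixed grid which meet $Q$, and replace $U$ by $[Q_1]_{\kappa/3}$. Only finitely many such pairs occur.

A \emph{$(K,r)$-chart} of a set $M\subset\R^N$ at $z\in M$ is a $K$-bi-Lipschitz map $\psi\colon B^p(r)\to M$ with $\psi(0)=z$, whose image contains $M\cap B(z,r/K)$. Its restriction to $B^p(r')$, $r'<r$, is a $(K,r')$-chart. The next lemma is a local form of the known application of Theorem~\ref{sullivan} to quasi-isometries of Euclidean spaces; see \cite{Petrunin}.

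\begin{lemma}\label{glue}
Given $N,p,K$, there is $C\ge1$ with the following property. Let $M,M',\Omega\subset\R^N$ and $\delta>0$. Assume that $M$ and $M'$ are $\delta$-close in $[\Omega]_{C\delta}$ and have $(K,C\delta)$-charts at all their points in that set. Then there is a $C$-bi-Lipschitz map $\phi$, from a subset of $M$ containing $M\cap\Omega$ onto a subset of $M'$ containing $M'\cap\Omega$, with $|\phi-\id|\le C\delta$.
\end{lemma}

\begin{proof}
By dilation, it suffices to treat one small value of $\delta$, depending on $N,p,K$. We assume the hypotheses with $R:=8K^3$ in place of $C\delta$, and we construct $\phi$ with $|\phi-\id|\le1$ and with bi-Lipschitz constant depending only on $N,p,K$.

\step{Step 1. Local maps.} Let $\{z_i\}$ be a maximal $1$-separated subset of $M\cap[\Omega]_1$. Choose $z_i'\in M'$ with $|z_i-z_i'|\le\delta$. Let $\psi_i$ be a $(K,4K)$-chart of $M$ at $z_i$ and $\psi_i'$ a $(K,R)$-chart of $M'$ at $z_i'$. Each value of $\psi_i$ is within $\delta$ of $\psi_i'(\ol B{}^p(5K^3))$.

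Given $\eta_0>0$, if $\delta$ is small enough there is a $K^2$-bi-Lipschitz map $h_i\colon B^p(4K)\to\ol B{}^p(5K^3)$ with $|\psi_i'h_i-\psi_i|\le\eta_0$. Otherwise, take a sequence of counterexamples with $\delta\to0$, translated so that $z_i=0$. Along a subsequence the charts converge uniformly to $K$-bi-Lipschitz maps $\psi,\psi'$, and the image of $\psi$ lies in $\psi'(\ol B{}^p(5K^3))$. Then $(\psi')^{-1}\psi$ works for all late terms, a contradiction.

The map $\beta_i:=h_i\psi_i^{-1}$ is $K^3$-bi-Lipschitz on $M\cap B(z_i,4)$, and $|\psi_i'\beta_i-\id|\le\eta_0$. By \eqref{domain},
\begin{equation}\label{open}
\beta_i(M\cap B(z,t))\supset B^p(\beta_iz,t/K^3)\quad\text{for }z\in M\cap B(z_i,3),\ 0<t\le1.
\end{equation}

\step{Step 2. Gluing.} Color the points $z_i$ with $\nu=\nu(N)$ colors, so that points of the same color are at distance at least $10$. Let $W_k(t)$ be the union of the sets $M\cap B(z_i,t)$ with color at most $k$. Put $\kappa:=1/(2\nu)$ and $t_k:=3-2k\kappa$, so that $t_\nu=2$.

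Set $\eta_\nu:=\kappa/(8K^4)$. Going backwards, choose $\eta_k\le\eta_{k+1}/2$ so that Theorem~\ref{sullivan} holds with $\eta=2K\eta_k$ and $\e=\eta_{k+1}/(2K)$, for all $Q\subset B^p(R)$ and $U=[Q]_{\kappa/K^3}$. This fixes $\eta_0$. Then fix $\delta\le\eta_0$ as in Step~1.

We construct $K_k$-bi-Lipschitz maps $\phi_k\colon W_k(t_k)\to M'$ with $|\phi_k-\id|\le\eta_k$, where $K_k$ depends only on $N,p,K$. The map $\phi_0$ is empty. Given $\phi_k$ and a point $z_i$ of color $k+1$, let
\[
Q_i:=\beta_i\bigl(W_k(t_k-\kappa)\cap B(z_i,3)\bigr).
\]
By \eqref{open}, the map $(\psi_i')^{-1}\phi_k\beta_i^{-1}$ is defined on $[Q_i]_{\kappa/K^3}$. It is $K^4K_k$-bi-Lipschitz and within $K(\eta_k+\eta_0)\le2K\eta_k$ of the identity. Let $\wt h_i$ be the homeomorphism given by Theorem~\ref{sullivan}, or the identity if $Q_i$ is empty. The map $\psi_i'\wt h_i\beta_i$ is bi-Lipschitz on $M\cap B(z_i,3)$, with a controlled constant, and it moves points by at most $\eta_{k+1}/2+\eta_0\le\eta_{k+1}$. It agrees with $\phi_k$ on $W_k(t_k-\kappa)\cap B(z_i,3)$.

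These maps and the restriction of $\phi_k$ to $W_k(t_k-\kappa)$ therefore define a single map. Let $\phi_{k+1}$ be its restriction to $W_{k+1}(t_{k+1})$. Two points of this set at distance less than $\kappa$ lie together in $W_k(t_k-\kappa)$ or in one of the new balls $B(z_i,3)$. For points at distance at least $\kappa$, the distance changes by a factor between $1/2$ and $2$, because $\eta_{k+1}\le\kappa/8$. This completes the induction. Put $\phi:=\phi_\nu$. Its domain $W_\nu(2)$ contains $M\cap\Omega$.

\step{Step 3. The image.} Let $w\in M'\cap\Omega$. Choose $z\in M$ with $|z-w|\le\delta$, and $i$ with $|z-z_i|<1$. By \eqref{open}, the map $(\psi_i')^{-1}\phi\beta_i^{-1}$ is defined on $B^p(\beta_iz,K^{-3})$, where it is within $2K\eta_\nu\le K^{-3}/4$ of the identity. Also $|(\psi_i')^{-1}w-\beta_iz|\le K(\delta+\eta_0)\le K^{-3}/4$. By \eqref{brouwer}, $w$ is a value of $\phi$.
\end{proof}

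We now approximate $S$, at each scale, by a Lipschitz manifold. We regard $\R^n\subset\R^{n+1}\subset\cdots$ in the usual way.

\begin{definition}
Let $A=(A_r)$ be a family of subsets of $S$, indexed by small $r>0$. A \emph{model along $A$} is a family $M=(M_r)$ of subsets of a fixed $\R^N$, for which there are constants $K,c>0$ and a function $\delta(r)=o(r)$ with the following property. For all small $r$, the sets $M_r$ and $S$ are $\delta(r)$-close in $[A_r]_{cr}$, and $M_r$ has a $(K,cr)$-chart at each of its points in $[A_r]_{cr}$.
\end{definition}

\begin{lemma}\label{union}
If there are models along $A$ and along $A'$, there is one along $(A_r\cup A'_r)$.
\end{lemma}

\begin{proof}
Let $M,M'$ be the two models, with common $N,K,c$ and $\delta>0$. We omit the index $r$; all constants below are independent of it. Put $b:=cr/5$ and $\Omega_k:=[A]_{kb}\cap[A']_{kb}$. For small $r$, the sets $M$ and $M'$ are $2\delta$-close in $\Omega_4$. Let $\phi$ be given by Lemma~\ref{glue} with $\Omega=\Omega_3$. It moves points by $o(r)$.

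We extend $\phi$ by Klee's device of doubling the dimension \cite{Klee}. Extend $\phi-\id$ and $\id-\phi^{-1}$ to maps $\alpha,\beta\colon\R^N\to\R^N$ with bounded Lipschitz constants and supremum norms $o(r)$. This is done by extending and truncating each component. Define
\[
H(z):=\bigl(z+\alpha(z),\ \alpha(z)-\beta(z+\alpha(z))\bigr)\in\R^{2N}.
\]
The map $H$ has the Lipschitz left inverse $(z',w)\mapsto z'-w-\beta(z')$. Hence it is $\Lambda$-bi-Lipschitz for a constant $\Lambda$. It moves points by $o(r)$, and it equals $\phi$ on the domain of $\phi$. Consequently $M'':=H(M)$ satisfies $M''\cap\Omega_2=M'\cap\Omega_2$ for small $r$, where neighborhoods are now taken in $\R^{2N}$. The set
\[
M^*:=(M''\cap[A]_{2b})\cup(M'\cap[A']_{2b})
\]
thus coincides with $M''$ in $[A]_{2b}$ and with $M'$ in $[A']_{2b}$. It is $o(r)$-close to $S$ in $[A\cup A']_b$. At its points in that set it has $(\Lambda K,b/(\Lambda K))$-charts, obtained by restricting the charts of $M'$ and the compositions of $H$ with the charts of $M$.
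\end{proof}

\begin{proof}[Proof of Theorem~\ref{reifenberg}]
\emph{Step 1. A model along $S_0$.} For each $r$ take a maximal $r$-separated set $\{y_i\}\subset S_0$. Color it with $\nu(n)$ colors, so that points of the same color are at distance at least $10r$. Let $i$ range over one color. By hypothesis, $\bigcup_i(\Sigma_{y_i}\cap B(y_i,3r))$ is a model along $\bigcup_i(S_0\cap B(y_i,r))$, with $K=L$ and $c=1/L$. Its charts are translates of the $\psi_{y_i}$ in the parameter, restricted to $B^p(r/L)$. Finitely many applications of Lemma~\ref{union} give a model $(M_r)$ along the constant family $S_0$. Let $K,c,\delta$ be its data. Increasing $\delta$, we may assume that $\delta(r)/r$ is positive and nondecreasing.

\step{Step 2. Passing from a scale to the next.} Fix a small $r_0$ and define
\[
\e_k:=\sqrt{\delta(r_k)/r_k},\qquad r_{k+1}:=\e_kr_k,\qquad\delta_k:=\delta(r_k)=\e_kr_{k+1},\qquad M_k:=M_{r_k}.
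\]
The sequence $\e_k$ decreases to zero, and $\e_0$ is as small as we wish. In $[S_0]_{cr_{k+1}/2}$ the sets $M_k$ and $M_{k+1}$ are $2\delta_k$-close and have $(K,cr_{k+1})$-charts. Lemma~\ref{glue}, with $\Omega=[S_0]_{cr_{k+1}/4}$, gives a $C$-bi-Lipschitz map $\phi_k$ from a subset of $M_k$ to $M_{k+1}$, with $|\phi_k-\id|\le2C\delta_k$. The essential point is that $C$ depends neither on $k$ nor on $r_0$, although $r_{k+1}/r_k\to0$. If $r_0$ is small, then
\begin{equation}\label{tail}
\sum_{j\ge k}2C\delta_j\le r_{k+1}\quad\text{for all }k.
\end{equation}

Put $M_k^\circ:=M_k\cap[S_0]_{cr_k}\cap B(x,\rho/2)$. Its points are within $\delta_k$ of $S$, hence of $S_0$. So $\phi_k$ is defined on $M_k^\circ$ and $\phi_k^{-1}$ is defined on $M_{k+1}^\circ$. On these sets both maps take values within $(2C+1)\delta_k<cr_{k+1}$ of $S_0$. They can therefore be iterated, forwards or backwards, as long as the points stay in $B(x,\rho/2)$. By \eqref{tail}, this is the case for all points considered below, if $r_0$ is small.

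\step{Step 3. The limit map.} Let $\psi$ be a $(K,cr_0)$-chart of $M_0$ at a point $z_0$ with $|z_0-x|\le\delta_0$. Let $D:=\ol B{}^p(cr_0/(2K))$, so that $\psi(D)\subset M_0^\circ$. By \eqref{tail}, the maps $F_k:=\phi_{k-1}\cdots\phi_0\psi$ converge uniformly on $D$ to a map $F$, with $|F-F_k|\le r_{k+1}$. Since $S_0$ is compact, $F(D)\subset S_0$.

Let $y\in S\cap B(x,r_1)$ and choose $w_k\in M_k$ with $|w_k-y|\le\delta_k$. The point $\phi_0^{-1}\cdots\phi_{k-1}^{-1}w_k\in M_0$ is within $4r_1$ of $z_0$. If $\e_0$ is small, it lies in $\psi(\frac12D)$. Thus $w_k\in F_k(\frac12D)$, and in the limit
\begin{equation}\label{onto}
S\cap B(x,r_1)\subset F(\tfrac12D).
\end{equation}

Finally, fix $\theta\in(0,1)$. Since $\e_k\to0$, there is $C_\theta$ such that $2KC^kr_{k+1}\le C_\theta\theta^k$ for all $k$. For $\xi,\xi'\in D$ put $t=|\xi-\xi'|$ and $t'=|F(\xi)-F(\xi')|$; both are at most $1$ if $r_0$ is small. As $F_k$ is $KC^k$-bi-Lipschitz,
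\[
t'\le KC^kt+C_\theta\theta^k,\qquad t\le KC^kt'+C_\theta\theta^k\qquad\text{for all }k\ge0.
\]
The second inequality shows that $F$ is injective. In the first, choose $k$ with $\theta^{k+1}<t\le\theta^k$. This gives $t'\le C'_\theta t^\alpha$, with $\alpha=1-\log C/\log(1/\theta)$. In the same way $t\le C'_\theta(t')^\alpha$. The exponent tends to $1$ as $\theta\to0$. By \eqref{onto} and injectivity, $F^{-1}(B(x,r_1))$ is an open subset of $\R^p$, and $F$ maps it homeomorphically onto $S\cap B(x,r_1)$.
\end{proof}

\end{document}
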